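# EXACT RESULTS FOR RESONANT IMPURITY SCATTERING IN THE TWO-DIMENSIONAL t–J MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The action of an inert site on a hole in the isotropic t–J model is determined rigorously at small and at large exchange, uniformly in the size of the square lattice. For $J/t\to0$ the site produces a repulsive potential, obtained in closed form, whose range diverges as $(t/J)^{1/4}$ and whose height is much larger than $J$. This potential gives sharp s, p and d-wave resonances and excludes low-energy polarons from a disc. An arbitrarily weak on-site repulsion produces the same potential. For $J>14t$, singlet s, p and d-wave states are bound on all large even tori, and the hole is exponentially localized.

PACS numbers: 74.72.-h, 71.27.+a, 71.55.-i

&nbsp;

A small amount of Zn strongly alters the low-temperature properties of the cuprates [1]. Theories of these effects usually assume that each Zn ion scatters near the unitary limit [2]. Poilblanc, Hanke and Scalapino [3] proposed that the correlations of the host are responsible. Diagonalizing t–J clusters of up to 26 sites, they found that an inert site binds a hole in the d, s and p channels once $J$ exceeds a size-dependent threshold. Later studies treated magnetic impurities [4], finite doping [5] and an attractive impurity in an Ising background [6]. The attraction of two static vacancies has also been computed [7,8]. To our knowledge all of this evidence is numerical or approximate. It has not been proved that the binding survives on large lattices, and the potential set up by the correlations has not been derived. Here we prove the first for large $J/t$ and derive the second for small $J/t$.

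In a noninteracting band a point defect acts at one site and in the s channel only. A hole at small $J$ is instead expected to occupy a large ferromagnetic droplet [9,10]. Our central observation is that the defect then acts on the whole droplet. The hole is fast compared with its spin cloud, so it feels the defect whenever the cloud covers it. The resulting energy shift has the form known for a membrane with a small hole [11]. It is only logarithmically smaller than the droplet energy, and we will control the many-body problem to this accuracy. At large $J$ a different mechanism takes over, the attraction between a defect and its mirror image.

We work on an $L\times L$ torus, with $L\ge6$ even and no doubly occupied sites. The Hamiltonian is

$$H=-J\sum_{b}P_b-t\sum_{\langle xy\rangle,\sigma}\big(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+{\rm h.c.}\big),\qquad P_{xy}=\tfrac14n_xn_y-{\bf S}_x\cdot{\bf S}_y ,\tag{1}$$

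where $t,J>0$ and $P_b$ projects on the singlet of bond $b$. An inert site is made by deleting the site $O$ and its four bonds, as in Ref. [3]. We also consider a weaker impurity, which leaves the lattice intact and costs an energy $v>0$ when the hole is on $O$.

Let $E_0$ and $E_{1h}$ be the ground state (GS) energies of the pure lattice with no hole and one hole. Let $E_0^{imp}$ be that of the undoped lattice with the impurity. We measure one-hole energies from the band edge of the pure system:

$$\mathcal H=H^{imp}-E_0^{imp}-(E_{1h}-E_0).\tag{2}$$

The binding energy $\Delta_B$ of Ref. [3] is the lowest eigenvalue of $\mathcal H$. A normalized state $\psi$ has hole density $\rho(x)$ and spectral function $N_\psi(\omega)=\langle\psi|\delta(\omega-\mathcal H)|\psi\rangle$.

We begin with small $J$. Put $e=-E_0/(JL^2)$, so that $1\le e\le2$, and let $j$ be the first zero of the Bessel function $\mathcal J_0$. Define

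$$R=\Big(\frac{j^2t}{\pi eJ}\Big)^{1/4},\qquad \phi(x)=\frac{\mathcal J_0(j|x|/R)}{\sqrt\pi\,R\,\mathcal J_1(j)}\quad(|x|\le R),\tag{3}$$

with $\phi=0$ for $|x|>R$. Let $B_X$ be the disc of radius $R$ about the site $X$. The impurity potential will be

$$V(X)=\frac{2\pi t}{\ln R}\,\phi(X)^2,\qquad V_0\equiv V(O)\simeq\frac{7.42\,t}{R^2\ln R}.\tag{4}$$

Note that $V_0/J$ diverges as $R^2/\ln R$.

**Theorem 1.** *Let $J/t\to0$ with $L\ge R^2$. Let the impurity be an inert site, or an on-site repulsion with any fixed $v/t>0$. The following hold uniformly in $L$.*

*(a) For every state with $\langle\mathcal H\rangle$ at most a fixed multiple of $V_0$, there is a probability distribution $\nu$ on the sites such that*

$$\sum_x\Big|\rho(x)-\sum_Y\nu(Y)\phi(x-Y)^2\Big|=o(1),\qquad \langle\mathcal H\rangle\ge\sum_Y\nu(Y)V(Y)-o(V_0).\tag{5}$$

*(b) For every $X$ there is a state $\psi_X$, fully polarized on $B_X$, with $\sum_x|\rho(x)-\phi(x-X)^2|=o(1)$ and $\langle\mathcal H\rangle=V(X)+o(V_0)$.*

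*(c) The spectral function of $\psi_X$ has weight $1-o(1)$ within $o(V_0)$ of $\omega=V(X)$. For $0<|X|\le R$ the same is true of the s, p and d combinations of its four rotated images.*

Thus every symmetry channel contains localized resonances, narrow on the scale $V_0$, whose energies fill the interval $(0,V_0)$. Without the impurity the corresponding states lie at $\omega=o(V_0)$.

Moreover, consider any state with $\langle\mathcal H\rangle=o(V_0)$. This includes all states within a fixed multiple of $J$ of the band edge. By (5), $\nu$ gives vanishing weight to $|Y|\le(1-\delta)R$ for every $\delta>0$. For these states the point defect has become an excluded disc of radius $R$, whatever its bare strength.

We now derive these statements. We set $t=1$, so that $eJ=j^2/(\pi R^4)$, and write $C$ and $c$ for positive constants independent of $R$ and $L$. We use the scales

$$w=\lceil R^{9/10}\rceil,\qquad M=\lceil R^{11/10}\rceil,\qquad \epsilon=R^{-1/15},\qquad E_R=2j^2/R^2 .$$

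Errors of order $\epsilon/R^2$ or $J$ are $o(V_0)$.

In Nagaoka's basis [9] a state is a collection of spin wavefunctions $\psi_x$, one for each position of the hole. Its kinetic energy is $-4+D(\psi)$, where

$$D(\psi)=\sum_{\langle xy\rangle}\|\psi_x-U_{xy}\psi_y\|^2\tag{6}$$

and the unitary $U_{xy}$ moves the spin on $x$ to $y$. For an inert site we put an up spin back on $O$ and regard $\psi$ as a state of the pure lattice with $\psi_O=0$. This changes the exchange energy by at most $4J$, and also $|E_0^{imp}-E_0|\le4J$. The inert site is therefore the case $v=\infty$, with the hole amplitude constrained to vanish at $O$.

We need two elementary estimates. The first concerns the exchange. The undoped GS $\Psi_0$ is unique [12], so $\langle P_b\rangle=e/2$ on every bond. For a set of sites $S$, let $H_S^{out}$ be the exchange on the bonds with no end in $S$. Let $n_2(S)$ count the bonds with both ends in $S$, and $n_1(S)$ those with at least one. Then

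$$E_0+\tfrac12eJ\,n_2(S)\ \le\ \min H_S^{out}\ \le\ E_0+\tfrac12eJ\,n_1(S).\tag{7}$$

The upper bound is the expectation in $\Psi_0$. For the lower bound, use as a trial state for $H$ the GS of $H_S^{out}$ times the reduced state of $\Psi_0$ on $S$. The bonds joining the two parts contribute nonpositive energy.

Partition the torus into rectangular cells $Q$ with sides between $w$ and $2w$, and let $A_Q=\sum_{b\subset Q}P_b$. Applying (7) to the complement of $Q$ gives $0\le A_Q\le e|Q|+Cw$. This remains true with a hole present, since the hole only removes terms.

The second estimate says that singlets cost kinetic energy. If $D_Q$ is the part of (6) inside $Q$, then

$$\sum_{x\in Q}\langle\psi_x,A_Q\psi_x\rangle\le Cw^4D_Q(\psi).\tag{8}$$

To see this, write $d_{xy}=\|\psi_x-U_{xy}\psi_y\|$. For each $b\subset Q$ choose a plaquette in $Q$ containing $b$, and a corner $y$ of it that is not on $b$. Carrying the hole around the plaquette applies a cyclic permutation $\Gamma$ to the other three spins. Vectors fixed by $\Gamma$ have spin $3/2$ on these sites and are annihilated by $P_b$. The other eigenvalues of $\Gamma$ are $e^{\pm2\pi i/3}$. Hence

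$$\sqrt3\,\|P_b\psi_y\|\le\|(1-\Gamma)\psi_y\|\le\sum_{\rm plaquette}d .$$

Join any $x\in Q$ not on $b$ to $y$ along a row and then a column, with a bounded detour avoiding the ends of $b$. Such a detour exists because a rectangle with sides at least 3 stays connected when two adjacent sites are removed. Transport along this path commutes with $P_b$, so $\|P_b\psi_x\|\le\|P_b\psi_y\|+\sum_{\rm path}d$. Each path has at most $Cw$ bonds, and each bond is used by at most $Cw^3$ pairs $(x,b)$. The Cauchy–Schwarz inequality gives (8).

We next reduce the many-body problem to one for a scalar function. For use in part (c) we add a pinning term

$$W=\lambda J\sum_{Q\subset B_X}A_Q,\qquad 0\le\lambda\le1,$$

and call $B'$ the union of the cells in this sum. For a nonnegative unit vector $u$ on the lattice define

$$F(u)=(1-\epsilon)\|\nabla u\|^2+eJ\sum_xm_u(x)+v\,u(O)^2,\qquad m_u(x)=\min\{1,u(x)^2/s^2\}.\tag{9}$$

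Here $\|\nabla u\|^2$ is the sum of squared differences over bonds, and $s$, fixed below, is of order $\epsilon/R$. We claim that every $\psi$ gives a probability measure $\mu$ on such vectors, each supported in a square of side $M$, for which $\rho(x)=\int u(x)^2d\mu$ and

$$\langle H^{imp}+W\rangle-E_0+4\ \ge\ \int\Big[F(u)+\lambda eJ\sum_{x\in B'}\big(1-m_u(x)\big)\Big]d\mu-CR^{-11/5}.\tag{10}$$

The claim includes the pure lattice, $v=0$.

First localize the hole in the standard way [13]. Let $\chi_z$ be the translates of a normalized sine window on a square of side $M$. Then $\sum_z\chi_z(x)^2=1$, and $\sum_z[\chi_z(x)-\chi_z(y)]^2\le C/M^2$ for neighbors. Expanding (6) gives $\sum_zD(\chi_z\psi)\le D(\psi)+C/M^2$. The other terms of $H^{imp}+W$, and $\rho$, are reproduced exactly by the sum over $z$. We may therefore assume that the hole lies in one such square.

Let $S$ be the union of the cells that meet this square or $B_X$. At most $CM^2/w$ bonds touch $S$ without lying inside a cell. By (7),

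$$-J\sum_bP_b-E_0\ \ge\ J\sum_{Q\subset S}\big(e|Q|-A_Q\big)-CJM^2/w .\tag{11}$$

The $A_Q$ commute with each other and with the hole position. We measure them with the coarse resolution $M$, using

$$G_\alpha=\prod_{Q\subset S}(2\pi M^2)^{-1/4}\exp\!\big[-(A_Q-\alpha_Q)^2/4M^2\big],\qquad\int G_\alpha^2\,d\alpha=1 .$$

Let $T_b$ be the hopping across $b$. Comparing matrix elements shows that $\int G_\alpha T_bG_\alpha\,d\alpha$ is the average of $e^{i\kappa\cdot A}T_be^{-i\kappa\cdot A}$ over independent centered Gaussians $\kappa_Q$ of variance $1/(4M^2)$. Only the one or two cells containing an end of $b$ matter. The term linear in $\kappa$ averages to zero. The double commutator contains a bounded number of local terms, so the remainder has norm at most $C/M^2$. It acts only when the hole is on $b$, and summing over $b$ gives

$$\int D(G_\alpha\psi)\,d\alpha\le D(\psi)+C/M^2 .\tag{12}$$

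Let $\mu$ be the distribution of $u(x)=\|G_\alpha\psi_x\|/\|G_\alpha\psi\|$ when $\alpha$ has probability density $\|G_\alpha\psi\|^2$. It reproduces $\rho$. By the triangle inequality, $D(G_\alpha\psi)\ge\|G_\alpha\psi\|^2\|\nabla u\|^2$.

For $x\in Q$ let $\theta(x)$ be the point of $[0,1]$ nearest to $\alpha_Q/(e|Q|)$. The operator $\int e|Q|\,\theta\,G_\alpha^2\,d\alpha$ differs from $A_Q$ by at most $M+Cw\le CM$.

Now split $D$ into $(1-\epsilon)D$ and $\epsilon D$. Apply (12) to the first part and (8) to the second. In (8), (11) and $W$, replace $A_Q$ by $e|Q|\theta$. Apart from $(1-\epsilon)\|\nabla u\|^2+vu(O)^2$, each site of $S$ then contributes at least

$$\frac{\epsilon\,\theta u^2}{C_1w^2}+eJ(1-\theta)+\lambda eJ\,\theta\,1_{B'} ,$$

with $C_1$ a constant coming from (8). Choose $s^2=C_1eJw^2/\epsilon$, which is of order $\epsilon^2/R^2$. The minimum over $\theta\in[0,1]$ is then at least $eJ[m_u+\lambda1_{B'}(1-m_u)]$. The accumulated error is bounded by

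$$C\Big(\frac1{M^2}+\frac{JM^2}{w}+\frac{JM^3}{w^2}+\frac{M}{w^4}\Big)\le CR^{-11/5},$$

which proves (10).

We turn to the minimization of $F$. Since $M\ll L$, we may regard $u$ as a function on $\mathbb Z^2$. It suffices to consider $F(u)\le2E_R$, and then $\sum m_u\le CR^2$. Let $f$ be $(u-s)_+$, normalized. We have $\|u-(u-s)_+\|^2=s^2\sum m_u\le C\epsilon^2$, and $m_u=1$ on the support of $f$. Therefore $\|u-f\|\le C\epsilon$ and

$$F_0(f)+vf(O)^2\le(1+C\epsilon)F(u),\qquad F_0(f)\equiv\|\nabla f\|^2+eJ\,|{\rm supp}\,f| .\tag{13}$$

Every finitely supported nonnegative unit vector $f$ satisfies

$$F_0(f)\ge(1-C\epsilon)E_R .\tag{14}$$

Indeed, suppose $F_0(f)\le2E_R$. Let $\bar f$ be its piecewise constant extension to the plane, and $\tilde f$ its linear interpolation on right triangles. The Dirichlet integral of $\tilde f$ equals $\|\nabla f\|^2$, and $\|\tilde f-\bar f\|\le C/R$. So $f^*=(\tilde f-s)_+$ is within $C\epsilon$ of $\bar f$ in $L^2$. By Chebyshev's inequality it is positive on an open set $\Omega$ of area at most $|{\rm supp}f|+C\epsilon^{-2}$. The Faber–Krahn inequality now gives

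$$F_0(f)\ge(1-C\epsilon)\Big(\frac{\pi j^2}{|\Omega|}+eJ|\Omega|\Big)-\frac{C\epsilon}{R^2}.$$

The bracket has its minimum $E_R$ at $|\Omega|=\pi R^2$. This proves (14), and with (13) it gives $F(u)\ge(1-C\epsilon)E_R$.

Call $u$ *good* if $F(u)\le E_R[1+(\ln R)^{-1/2}]$. Let $Y=Y(u)$ be a site minimizing $\|u-\phi(\cdot-Y)\|$. We show that, uniformly over good $u$,

$$\|u-\phi(\cdot-Y)\|=o(1),\qquad\sum_{x\notin B_Y}m_u(x)=o(R^2),\qquad F(u)\ge E_R+V(Y)-o(V_0).\tag{15}$$

It is enough to prove this along a subsequence of any sequence of good vectors with $R\to\infty$.

Along such a sequence the inequalities above are asymptotically equalities. Thus $|\Omega|/(\pi R^2)\to1$, and the lowest Dirichlet eigenvalue obeys $R^2\lambda_1(\Omega)\to j^2$. The quantitative Faber–Krahn inequality [14] states that

$$|\Omega|\lambda_1(\Omega)-\pi j^2\ge c\,\big(|\Omega\triangle B|/|\Omega|\big)^2$$

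for some disc $B$ of the same area. After translation and rescaling by $R$, the sets $\Omega$ therefore converge in measure to the unit disc. The rescaled $f^*$ are bounded in $H^1$, and hence in $L^4$, so their weight outside the disc vanishes. By Rellich's theorem a subsequence converges in $L^2$. The limit is a nonnegative unit vector that vanishes outside the disc and has Dirichlet integral at most $j^2$. It must be the Bessel mode, which proves the first statement of (15).

It follows that $m_u=1$ on all but $o(R^2)$ sites of $B_Y$. Also $\|\nabla u\|^2\ge(1-o(1))j^2/R^2$, so (9) gives $\sum m_u\le(1+o(1))\pi R^2$. This proves the second statement.

For the third, pass to a subsequence with $R\phi(Y)\to\gamma$. If $\gamma=0$, (13) and (14) suffice. Otherwise we fill in the dip of $f$ at the impurity, adapting a replacement argument of Alt and Caffarelli [15].

Fix $\delta\ll\gamma$ and put $h=f-\phi(\cdot-Y)$, so that $\|h\|=o(1)$ and $\|\nabla h\|\le C/R$. By averaging over $r\in[\delta R,2\delta R]$, we find a square ring $|x|_\infty=r$ on which

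$$\sum h^2=\frac{o(1)}{\delta R},\qquad\sum(\nabla h)^2\le\frac{C}{\delta R^3}.$$

On a ring, $\max h^2$ is at most the mean of $h^2$ plus $2(\sum h^2)^{1/2}(\sum(\nabla h)^2)^{1/2}$. Hence $h=o(1/R)$ there. Since $\phi$ has Lipschitz constant $C/R^2$, we have $f\ge k\equiv(\gamma-C\delta)/R$ on the ring.

Let $q=(k-f)_+$ inside the ring and $q=0$ elsewhere, and put $f'=f+q$. Bond by bond, $(\nabla f)^2\ge(\nabla f')^2+(\nabla q)^2$. At each new site of the support $q=k$. By the Poincaré inequality these sites cost at most

$$eJ\,\|q\|^2/k^2\le CJr^2\|\nabla q\|^2/k^2\le C(\delta/\gamma)^2\|\nabla q\|^2 .$$

Since $\|f'\|\ge1$, applying (14) to $f'/\|f'\|$ yields

$$F_0(f)\ge(1-C\epsilon)E_R+\big[1-C(\delta/\gamma)^2\big]\|\nabla q\|^2 .$$

Let $g_r$ be the Dirichlet Green's function of the lattice Laplacian in the square, with source at $O$. It satisfies $\|\nabla g_r\|^2=g_r(O)=(2\pi)^{-1}\ln r+O(1)$ [16]. By Cauchy–Schwarz, $q(O)^2\le g_r(O)\|\nabla q\|^2$. Since $q(O)+f(O)\ge k$,

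$$\|\nabla q\|^2+vf(O)^2\ \ge\ \frac{k^2}{g_r(O)+1/v}=\frac{2\pi k^2}{\ln R}\,\big(1+o(1)\big).\tag{16}$$

Using (13), and letting $R\to\infty$ and then $\delta\to0$, completes the proof of (15). Equation (16) shows why the bare strength $v$ drops out.

The matching upper bounds are variational. Take a set $S$ with all spins up and let the hole move in it with amplitude $f$. Outside $S$ take the GS of $H^{out}_S$. By (6) and (7) the energy is at most

$$E_0-4+\|\nabla f\|^2/\|f\|^2+\tfrac12eJ\,n_1(S)+vf(O)^2/\|f\|^2 .$$

In the pure lattice choose $S=B_X$ and $f=\phi(\cdot-X)$. Together with (10), (13) and (14), this gives

$$E_{1h}-E_0=-4+E_R+O(\epsilon/R^2).\tag{17}$$

The leading terms are the familiar droplet estimate [10]. What we need here is the power-law bound on the error.

With the impurity, take $r=\lceil R/\ln R\rceil$, add the square $|x|_\infty\le r$ to $S$, and set

$$f(x)=\phi(x-X)-\phi(X)\,g_r(x)/g_r(O).$$

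This vanishes at $O$. The second term has Dirichlet energy $\phi(X)^2/g_r(O)=V(X)+o(V_0)$. The cross term in $\|\nabla f\|^2$ is $O(R^{-2}\ln^{-3/2}R)$ by Cauchy–Schwarz on the square. The changes in the norm and in $|S|$ cost $O(R^{-2}\ln^{-2}R)$. We call the normalized state $\psi_X$. It has the density stated in (b), and it satisfies $W\psi_X=0$ and $\langle\mathcal H\rangle\le V(X)+o(V_0)$.

Part (a) now follows from (10) with $\lambda=0$ and (17). The nonnegative quantity $F(u)-(1-C\epsilon)E_R$ has mean $O(V_0)$. By Markov's inequality, $u$ is good with probability $1-O(\ln^{-1/2}R)$. Assign to each good $u$ the site $Y(u)$, and to every other $u$ a site with $V=0$. Let $\nu$ be the resulting distribution. Then (15) gives (5).

To obtain the resonances, take $\lambda=\lambda_0/\ln R$ with $\lambda_0$ a large constant. Then $\|W\|\le CV_0$. If $u$ is not good, $F(u)-E_R$ already exceeds $V_0$. If $u$ is good, (15) and $|B_X\setminus B'|=o(R^2)$ show that the integrand of (10) is at least

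$$E_R+V(Y)+\lambda eJ\,|B_X\setminus B_Y|-o(V_0).$$

Put $\ell=\min\{|X-Y|/R,1\}$. Then $|V(X)-V(Y)|\le CV_0\ell$, while the third term is at least $c\lambda_0V_0\ell-o(V_0)$. For large $\lambda_0$ we obtain the operator inequality

$$\mathcal H+W\ \ge\ V(X)-o(V_0).\tag{18}$$

Its expectation in $\psi_X$ completes the proof of (b).

Next let $H'=\mathcal H+2W-V(X)$. By (18), $H'\ge W-o(V_0)$, and the mean of $H'$ in $\psi_X$ is $o(V_0)$. This has two consequences for $\psi(\tau)=e^{-i\tau H'}\psi_X$. By Markov's inequality, $\|\psi(\tau)-\psi_X\|\to0$ at fixed $\tau V_0$. By conservation of $H'$, $\langle W\rangle=o(V_0)$ at all times, so that

$$\|W\psi(\tau)\|^2\le\|W\|\langle W\rangle=o(V_0^2).$$

Duhamel's formula then gives

$$\big\|e^{-i\tau\mathcal H}\psi_X-e^{-i\tau V(X)}\psi_X\big\|\to0\qquad\text{at fixed }\tau V_0 .\tag{19}$$

The Fourier transform of $N_{\psi_X}$ thus converges on the scale $V_0$ to that of $\delta(\omega-V(X))$. Lévy's continuity theorem gives the first statement of (c).

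For $0<|X|\le R$, each of the three rotated images of $B_X$ contains a site outside $S$. We fix down spins on these sites in the construction of $\psi_X$, which by (7) costs only $O(J)$. The four rotated states are then exactly orthogonal, and each obeys (19). So do their normalized s, p and d combinations. This completes the proof of Theorem 1.

We now turn to large $J$, where the resonances give way to bound states, and restore $t$. As in Ref. [3], the channels are labeled by the eigenvalue $1$, $\pm i$ or $-1$ of the rotation by $\pi/2$ about $O$.

**Theorem 2.** *Let the impurity be an inert site and let $J>14t$. On every even torus with $L\ge6$, each of the s, p and d channels contains a singlet eigenstate with*

$$\mathcal H\le4t-\tfrac27J<0,\qquad\rho(x)\le(14t/J)^{2(|x|_1-1)},\tag{20}$$

*where $|x|_1$ is the number of lattice steps from $O$ to $x$.*

The proof uses reflection positivity in the matrix form of Ref. [17]. The idea that it makes mirror images attract is known from the Casimir effect [18]. We need a version with a strict gain.

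Cut the torus along two lines into mirror-image halves. Let $E(A,B)$ be the lowest exchange energy with static vacancies on a set $A$ in the left half and on the mirror image of a set $B$ in the right half. Let $n\in\{0,1,2\}$ be the number of halves containing a spin that faces a vacancy across a cut. We claim that

$$2E(A,B)\ \ge\ E(A,A)+E(B,B)+\tfrac27\,nJ .\tag{21}$$

Rotate the right-hand spins by $\pi$ about the $y$ axis, and write the GS as a matrix $Z$ with a left and a right index. Its energy is

$${\rm tr}\,Z^\dagger H_AZ+{\rm tr}\,ZH_BZ^\dagger-J\sum_{b\in\mathcal C}\Big[\tfrac14+\sum_a{\rm tr}\,Z^\dagger S_b^aZS_b^a\Big].$$

Here $H_A$ and $H_B$ act within the halves, $\mathcal C$ is the set of crossing bonds with both ends occupied, and $S_b^a$ are the spin components at the end of $b$. Put $Z_L=(ZZ^\dagger)^{1/2}$ and $Z_R=(Z^\dagger Z)^{1/2}$. The singular value decomposition and Cauchy–Schwarz give

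$$2\,{\rm tr}\,Z^\dagger SZS\le{\rm tr}\,Z_LSZ_LS+{\rm tr}\,Z_RSZ_RS .$$

Hence $2E(A,B)$ is at least the sum of the GS energies of the two symmetric systems in which only the crossing bonds in $\mathcal C$ are kept. The same argument shows that each symmetric system has a GS with $Z\ge0$. In that state every mirror pair of spins has singlet probability $p\ge1/4$.

A spin facing a vacancy leaves a bond missing in the corresponding symmetric system. Call that system $H_c$, with GS $\Phi$ and energy $E_c$. Let $P=(1-\Pi)/2$ be the singlet projector of the missing bond, where $\Pi$ swaps its two spins. Each of these spins has at most three bonds, and three projectors sharing a site sum to at most 2. Therefore $\Pi H_c\Pi-H_c\le4J$, and

$$\langle P(H_c-E_c)P\rangle=\tfrac14\langle\Pi(H_c-E_c)\Pi\rangle\le J .$$

The trial state $(1+P/5)\Phi$ shows that restoring the bond lowers the energy by at least

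$$J\,\frac{36p-1}{25+11p}\ \ge\ \frac{32}{111}J\ >\ \frac27J .$$

Restoring further bonds cannot raise the energy. This proves (21).

Let $E_1=E_0^{imp}$, and let $E_2$ be the energy with two adjacent vacancies. Placing a single vacancy next to a cut in (21) gives

$$U\equiv2E_1-E_0-E_2\ge\tfrac27J .$$

In the pure lattice the hopping has norm at most $4t$, so the kinetic gain $K\equiv E_1-E_{1h}$ is at most $4t$. With the impurity, place the hole on a neighbor of $O$ and the spins in their GS, which is a singlet [12]. The four rotated copies of this state are orthogonal and are not connected by hopping. Their symmetric combinations give a singlet of mean energy $E_2$ in every channel. The lowest singlet in each channel therefore has energy $E\le E_2$, that is, $\mathcal H\le K-U$. This is the first part of (20).

For the hole density we need the energy $E(x)$ of vacancies at $O$ and $x$. Let $E_*$ be its minimum over $|x|_1\ge2$. By symmetry the minimum is attained at some $x$ with $1\le x_1\le L/2$. Put the cuts between columns $0,1$ and between columns $L/2,L/2+1$.

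If $x$ is next to a cut, both symmetric systems have adjacent vacancies and $n=2$. Otherwise the mirror pair formed from $x$ is not adjacent and $n=1$, so that $2E_*\ge E_2+E_*+\tfrac27J$. In either case $E_*\ge E_2+\tfrac27J$. For an eigenstate with $E\le E_2$, the Schrödinger equation then implies

$$\tfrac27J\,\|\psi_x\|\le t\sum_{y\sim x}\|\psi_y\|\qquad(|x|_1\ge2).$$

So $\max_{|x|_1\ge l}\|\psi_x\|$ drops by a factor of at least $14t/J$ at each step in $l$. This completes the proof of Theorem 2.

The constant 14 is far from optimal. Allow the bound hole one hop to each of its three available neighbors. Each hop removes three bonds and costs at most $2J$, so for all $J$ and $L$

$$\Delta_B\le K-U-\big(\sqrt{J^2+3t^2}-J\big).\tag{22}$$

Series expansions for the infinite lattice give $U=0.529(4)J$ and, to leading order, $K=3.91(4)\,t^2/J$ [8]. With these values the right side is negative for $J\gtrsim2.3t$. This last number rests on extrapolated series and is an estimate, not a theorem.

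In summary, we have established both features seen on small clusters in Ref. [3], binding and a correlation-induced potential of finite range, for arbitrarily large lattices. For $J>14t$ the inert site binds singlet s, p and d states with an exponentially localized hole. For $J/t\to0$ it produces the potential (4), with resonances in every channel and an excluded disc of radius proportional to $(t/J)^{1/4}$. In this limit the strong effect of the impurity requires no tuning to a binding threshold and does not depend on the bare potential.

Several questions remain open. Neither theorem reaches the cuprate range $J/t\approx0.3$–$0.5$. We have not ordered the three bound states, nor fixed the sign of $\Delta_B=o(V_0)$ at small $J$. The resonances of Theorem 1 are those of the hole together with its spin cloud, and we have not constructed a scattering matrix for it. Within these limits, the results show that the correlations of the host alone can turn a weak point defect into a large and strongly repulsive obstacle.

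&nbsp;

[1] H. Alloul, J. Bobroff, M. Gabay and P. J. Hirschfeld, Rev. Mod. Phys. **81**, 45 (2009).

[2] P. J. Hirschfeld and N. Goldenfeld, Phys. Rev. B **48**, 4219 (1993).

[3] D. Poilblanc, W. Hanke and D. J. Scalapino, arXiv:cond-mat/9311008.

[4] *Binding of holes to magnetic impurities in a strongly correlated system*, arXiv:cond-mat/9404092.

[5] *Many-body calculation of the spatial extent of the wave-function of a non-magnetic impurity in a d-wave high-temperature superconductor using the t–J model*, arXiv:0812.2420.

[6] H. Ebrahimnejad and M. Berciu, Phys. Rev. B **88**, 104410 (2013).

[7] N. Bulut, D. Hone, D. J. Scalapino and E. Y. Loh, Phys. Rev. Lett. **62**, 2192 (1989); F. Anfuso and S. Eggert, arXiv:cond-mat/0512001.

[8] C. J. Hamer, Zheng Weihong and J. Oitmaa, arXiv:cond-mat/9806367, Eqs. (14) and (20).

[9] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); H. Tasaki, Prog. Theor. Phys. **99**, 489 (1998).

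[10] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990); S. R. White and I. Affleck, arXiv:cond-mat/0011098. The latter find the droplet numerically for $J/t\lesssim0.03$.

[11] S. Ozawa, Duke Math. J. **48**, 767 (1981).

[12] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962). On a connected bipartite graph with equal sublattices, the spin-1/2 antiferromagnet has a unique GS, and it is a singlet.

[13] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[14] L. Brasco, G. De Philippis and B. Velichkov, Duke Math. J. **164**, 1777 (2015).

[15] H. W. Alt and L. A. Caffarelli, J. Reine Angew. Math. **325**, 105 (1981).

[16] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[17] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); E. H. Lieb and P. Schupp, Phys. Rev. Lett. **83**, 5362 (1999).

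[18] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006); C. P. Bachas, J. Phys. A **40**, 9089 (2007).
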